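\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\FWER}{FWER}
\DeclareMathOperator{\FDR}{FDR}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{A short proof of error control and consistency\\ for multiple testing of local maxima in 1D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schwartzman, Gavrilov and Adler showed that testing the local maxima of a smoothed signal in stationary ergodic Gaussian noise asymptotically controls the family-wise error rate under Bonferroni correction and the false discovery rate under Benjamini--Hochberg correction, with power tending to one. These results are derived here from two short lemmas: a uniform law of large numbers for the null $p$-values, and a deterministic description of the peaks on a single event of high probability. No limiting threshold is computed. A third lemma, not needed under the original hypotheses, extends the results to peaks whose slope vanishes at the ends of their support. For such peaks, family-wise error control can require a stronger signal, as an example shows.
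\end{abstract}

\section{Introduction}

When peaks are sought in a noisy record by testing its local maxima, the data decide which hypotheses are tested and how many there are. The usual guarantees for the Bonferroni and Benjamini--Hochberg (BH) procedures [Benjamini and Hochberg (1995)] then do not apply directly. Schwartzman, Gavrilov and Adler (2011), hereafter SGA, showed that they hold asymptotically for their STEM algorithm. As the record gets long and the signal gets strong, Bonferroni controls the family-wise error rate (FWER), BH controls the false discovery rate (FDR), and both have power tending to one.

The proof in SGA takes six lemmas. It bounds several failure probabilities for each peak by upcrossing inequalities, finds deterministic approximations to the two random height thresholds, proves the results at those thresholds and transfers them back. Cheng and Schwartzman (2017) extended the BH results to random fields, with rates, under a covariance condition stronger than ergodicity. They too pass through a limiting threshold, and Cheng, He and Schwartzman (2020) adapt their argument to change points. Other work treats different procedures or error criteria. Eldar et al.\ (2024) and Mor Waknin and Shkolnisky (2026) replace the number of tests by a deterministic bound, while Green and Taylor (2025) control per-comparison error rates.

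This article gives a direct proof, in the following steps:
\begin{enumerate}
\item[(1)] \emph{Null region}: the number of null $p$-values below $s$ is close to its mean, uniformly in $s$.
\item[(2)] \emph{Peaks}: once the noise and its first two derivatives are bounded over the whole record, calculus shows that each peak has at most one local maximum, and that nearly every peak has a very high one.
\item[(3)] \emph{Multiple testing}: the FWER is bounded by Markov's inequality, and the FDR by inserting the random BH cutoff into step (1).
\end{enumerate}

The tools are known. Uniform convergence of the null $p$-values is a standard route to asymptotic FDR control for a nonrandom family of tests [Genovese and Wasserman (2004), Storey, Taylor and Siegmund (2004)], and the property of BH used in step (3) is the self-consistency of Blanchard and Roquain (2008). Step (1) reproves what it needs of two classical facts: ergodic Gaussian processes are weakly mixing [a result going back to Maruyama (1949), Fomin and Grenander], and weak mixing permits averaging over sets of positive density [Jones (1971)]. The division of a peak into steep and concave parts is due to SGA. Uniform bounds on the noise are used for related purposes by Davenport, Nichols and Schwartzman (2022) and Mor Waknin and Shkolnisky (2026).

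SGA assume in their proof that the slope of a smoothed peak stays away from zero up to the ends of its support. This fails for every continuously differentiable kernel. The theorems below are therefore stated under a weaker hypothesis that also allows flat ends. The price is one additional lemma, which a reader interested only in the original hypotheses may skip.

\section{Theory}

\subsection{The model}\label{sec:model}

The signal is $\sum_j a_jh_j$, where $a_j>0$ and $h_j$ is a probability density supported on a bounded interval $S_j$. Signal and noise are convolved with a fixed kernel $w_\gamma$, a bounded, compactly supported probability density. Only the smoothed process is used, and we write it as
\[
y(t)=\mu(t)+z(t),\qquad \mu=\sum_j a_jh_{j,\gamma},\qquad h_{j,\gamma}=w_\gamma*h_j .
\]
Each $h_{j,\gamma}$ is a continuous probability density. The sets $S_{j,\gamma}=\{h_{j,\gamma}>0\}$ are assumed to be disjoint open intervals, with $h_{j,\gamma}$ twice differentiable on $S_{j,\gamma}$. The smoothed noise $z$ is a centered stationary ergodic Gaussian process with positive variance and $C^2$ paths. (SGA assume three derivatives.)

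The shapes satisfy the following uniformity condition.
\begin{itemize}
\item[(U)] For every $\delta>0$ there is $c>0$ such that each $S_{j,\gamma}$ contains an interval $I_j$, its \emph{core}, at every point $t$ of which
\begin{equation}\label{eq:core}
|\dot h_{j,\gamma}(t)|\ge c,\qquad\text{or else}\qquad t\in S_j\ \text{ and }\ \ddot h_{j,\gamma}(t)\le -c .
\end{equation}
The remainder $S_{j,\gamma}\setminus I_j$, which consists of at most two \emph{edges}, has length at most $\delta$, and $\ddot h_{j,\gamma}\ge0$ on it.
\end{itemize}

\emph{The hypotheses of SGA are the case without edges.} In their Lemmas 9 and 10, they take $\ddot h_{j,\gamma}\le-D$ on an interval around the mode inside $S_j$, and $|\dot h_{j,\gamma}|\ge C$ on the rest of $S_{j,\gamma}$, with $C,D>0$ independent of $j$. Cheng and Schwartzman (2017) list these bounds among the model assumptions. They give (U) with $I_j=S_{j,\gamma}$ and $c=\min(C,D)$.

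By compactness, (U) also holds for translates of finitely many $C^2$ shapes, provided each is convex near its ends and its only critical point in $S_{j,\gamma}$ is nondegenerate and interior to $S_j$.

\subsection{The STEM algorithm}

The process is observed on $W=[-L/2,L/2]$. Label the peaks whose smoothed supports meet $W$ by $j=1,\dots,J$. At most two of these supports are not contained in $W$. The \emph{candidates} are the points of
\[
\tilde T=\{t\in W:\ \dot y(t)=0,\ \ddot y(t)<0\},
\]
and $\tilde m$ is their number. Each candidate receives the $p$-value $F(y(t))$, with $F$ as in Section~\ref{sec:p}.

Fix $\alpha\in(0,1)$. Bonferroni declares significant the candidates with $p$-value below $\alpha/\tilde m$. BH uses the cutoff $\alpha k/\tilde m$, where $k$ is the largest index such that the $k$th smallest $p$-value is below $\alpha k/\tilde m$, and $k=0$ if there is none. By maximality, BH makes exactly $k$ discoveries, and they include those of Bonferroni. If $\tilde m=0$, there are no discoveries.

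\subsection{$p$-values}\label{sec:p}

Let $\sigma^2,\lambda_2,\lambda_4$ be the variances of $z(t),\dot z(t),\ddot z(t)$, and put
\[
\rho=\frac1{2\pi}\sqrt{\lambda_4/\lambda_2},\qquad \kappa=\frac{\lambda_2}{\sigma\sqrt{\lambda_4}} .
\]
Ergodicity excludes constant and sinusoidal noise, so $0<\kappa<1$. Rice's formula [Cram\'er and Leadbetter (1967), Chapter 11] states that the expected number of local maxima of $z$ above level $u$ in a Borel set $B$ is $\rho|B|F(u)$, where, with $x^-=\max(-x,0)$,
\begin{equation}\label{eq:rice}
\rho F(u)=(2\pi\lambda_2)^{-1/2}\,\E\bigl[\ddot z(0)^-\,1\{z(0)>u\}\bigr].
\end{equation}
Explicitly, with $\Phi$ the standard normal distribution function,
\[
F(\sigma x)=1-\Phi\Bigl(\frac{x}{\sqrt{1-\kappa^2}}\Bigr)+\kappa e^{-x^2/2}\,\Phi\Bigl(\frac{\kappa x}{\sqrt{1-\kappa^2}}\Bigr).
\]
The function $F$ decreases continuously and strictly from 1 to 0, and
\begin{equation}\label{eq:tail}
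\tfrac{\kappa}{2}\,e^{-u^2/2\sigma^2}\le F(u)\le 2e^{-u^2/2\sigma^2},\qquad u\ge0 .
\end{equation}

\subsection{Error definitions}

A discovery is false if it lies in no $S_j$. If a procedure makes $R$ discoveries, of which $V$ are false, then
\[
\FWER=\P(V\ge1),\qquad \FDR=\E\bigl[V/(R\vee1)\bigr].
\]
The smoothed null region is $B=W\setminus\bigcup_jS_{j,\gamma}$, a union of at most $J+1$ intervals. We write $n=\rho|B|$ for the expected number of candidates in it.

\subsection{Strong control of FWER}

Limits are taken along any sequence of signals and windows satisfying the following conditions. The law of $z$ and the constants in (U) do not change along the sequence.
\begin{itemize}
\item[(C1)] The model is that of Section~\ref{sec:model}.
\item[(C2)] $L\to\infty$, $J/L\to A_1>0$ and $(\log L)/a^2\to0$, where $a=\inf_ja_j$.
\end{itemize}
For the FWER only, the edges must not be too flat for the signal strength.
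\begin{itemize}
\item[(C3)] For some fixed $K<\infty$ and $\theta\in(0,1]$, we have $h_{j,\gamma}\le K|\dot h_{j,\gamma}|^{1+\theta}$ on all edges, and $(\log L)/a^{2\theta}\to0$.
\end{itemize}
Under the hypotheses of SGA there are no edges, so (C3) holds automatically with $\theta=1$. Theorems~\ref{thm:fwer}--\ref{thm:power} therefore contain their Theorems 4--6.

\begin{theorem}\label{thm:fwer}
Under \textup{(C1)--(C3)}, the Bonferroni procedure has $\FWER\le\alpha n/(n+J)+o(1)$. In particular, $\limsup\FWER\le\alpha$.
\end{theorem}

See Section~\ref{sec:pf-fwer} for the proof. The number of tests is close to $n+J$, so the Bonferroni cutoff is at most slightly larger than $\alpha/(n+J)$, and a first moment bound suffices.

\subsection{Control of FDR}

\begin{theorem}\label{thm:fdr}
Under \textup{(C1)} and \textup{(C2)}, the BH procedure has $\FDR\le\alpha n/(n+J)+o(1)$. In particular, $\limsup\FDR\le\alpha$.
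\end{theorem}

See Section~\ref{sec:pf-fdr} for the proof. The cutoff $\alpha R/\tilde m$ admits about $n\alpha R/\tilde m$ false discoveries, and the unknown $R$ cancels in the ratio $V/R$. The factor $n/(n+J)$ appears, in limiting form, in Cheng and Schwartzman (2017).

\subsection{Power}

Peak $j$ is detected if $S_j$ contains a discovery. The power is the expected proportion of the $J$ peaks that are detected.

\begin{theorem}\label{thm:power}
Under \textup{(C1)} and \textup{(C2)}, the power of both procedures tends to $1$.
\end{theorem}

See Section~\ref{sec:pf-power} for the proof.

\section{Examples}

SGA introduce the constants $C$ and $D$ only in their technical section. The following examples, which are not used in the proofs, show that these assumptions cannot simply be deleted.

In both examples, $w_\gamma(t)$ is proportional to $(1-t^2)^4$ on $[-1,1]$, all $a_j$ equal $a$, and $z$ is white noise convolved with $w_\gamma$. Thus $z$ has $C^3$ paths and is independent at distances of 2 or more. Almost surely, every interior local maximum of $y$ is a candidate. This follows by applying to $\dot y$ the lemma of Bulinskaya (1961): a $C^1$ process with bounded marginal densities almost surely has no zero in common with its derivative.

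\begin{example}[Flat edges]\label{ex:flat}
Let $h_j=w_\gamma(\cdot-6j)$ and $a=(\log L)^q$ with $q>1/2$. Then (C1) and (C2) hold. At a small distance $x$ from an end of its support, $h_{j,\gamma}\asymp x^9$ and $|\dot h_{j,\gamma}|\asymp x^8$. So (C3) holds with $\theta=1/8$ if $q>4$. We show that Bonferroni has $\FWER\to1$ if $q<4$.

Define $u$ by $F(u)=\alpha/[2(n+J)]$. By \eqref{eq:m} below, with probability tending to 1 every candidate above $u$ is significant. By \eqref{eq:tail}, $e^{-u^2/2\sigma^2}\asymp1/L$. At $t_j=6j-2+a^{-1/8}$ we have $\dot\mu(t_j)\asymp1$ and $\mu(t_j)\asymp a^{-1/8}$, while $\mu(t_j-2)=0$. The event
\[
E_j=\{y(t_j-2)<0,\ \dot y(t_j)<0,\ y(t_j)>u\}
\]
forces a local maximum above $u$ in $(t_j-2,t_j)$, an interval that meets no $S_i$. The three conditions are independent, so the normal tail estimate gives
\[
\P(E_j)\asymp\frac{1}{uL}\exp\{u\mu(t_j)/\sigma^2\},\qquad u\mu(t_j)\asymp(\log L)^{1/2-q/8}.
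\]
For $q<4$ this gives $L\,\P(E_j)\to\infty$. The $E_j$ are independent and equally likely, so one of them occurs within $W$ with probability tending to 1.
\end{example}

\begin{example}[No uniformity]
Let $h_j$ be $w_\gamma$ rescaled to a density on the interval of length $2^{-|j|}$ centered at $6j$, and let $a=\log L$. By the Kac--Rice formula, the candidates have intensity at most $(2\pi\lambda_2)^{-1/2}\E|\ddot y(t)|=O(a)$. Hence $\tilde m=O_\P(aL)$, and only $O_\P(a)$ candidates lie in $\bigcup_jS_j$.

On the other hand, $|S_{j,\gamma}|\le3$, so $\mu$ reaches $a/3$ on each smoothed support. By \eqref{eq:G} below, with probability tending to 1 at least $J-2$ candidates are higher than $a/4$. Their $p$-values are $o(L^{-2})$ by \eqref{eq:tail}, so both procedures declare them significant. The FWER and the FDR tend to 1, and the power tends to 0.
\end{example}

\section{Discussion}

Most of the saving comes from working with $p$-values instead of heights. The expected number of null $p$-values below $s$ is linear in $s$, so a small relative error in $\tilde m$ has a small effect. Height thresholds are more delicate: by \eqref{eq:tail}, $F(u-\eps)/F(u)\to\infty$ as $u\to\infty$ for any fixed $\eps>0$. The argument here needs no counterpart of Lemmas 11--13 of SGA, and no solution of a limiting BH equation. The remaining saving comes from bounding the noise once, which replaces the peak-by-peak estimates of their Lemmas 9 and 10.

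One step is given in more detail than in SGA, namely the law of large numbers on $B$. The ergodic theorem does not yield it directly, because $B$ has on the order of $L$ components. A sinusoid with uniformly random phase is ergodic, yet its maxima can all hit, or all miss, a set with the same period. Lemma~\ref{lem:null} uses Gaussianity to exclude this, without assuming any decay of correlations. Accordingly, it gives no rate of convergence.

\section{Technical details}

\subsection{Supporting results}\label{sec:support}

Conditions (C1) and (C2) are in force throughout. Since $\dot z(t)$ has a density, a fixed point is almost surely not a candidate, so endpoints of intervals may be ignored when counting.

\begin{lemma}[Null region]\label{lem:null}
For $0\le s\le1$, let $N_0(s)$ be the number of candidates in $B$ with $p$-value below $s$. Then $\E N_0(s)=ns$ and $\sup_s|N_0(s)-ns|=o_\P(L)$.
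\end{lemma}

\begin{proof}
Since $y=z$ on $B$, the mean is given by Rice's formula. For an integrable functional $X$ of $z$, let $X_t$ be the same functional of $z(t+\cdot)$. We claim that
\begin{equation}\label{eq:avg}
\E\Bigl|\int_B(X_t-\E X)\,dt\Bigr|=o(L).
\end{equation}
The left side is at most $2L\,\E|X|$, so the functionals satisfying \eqref{eq:avg} form a closed subspace of $L^1$. It therefore suffices to treat $X=e^{i\xi}$, with $\xi$ a finite real linear combination of values of $z$; these span a dense subspace by uniqueness of Fourier transforms. With $r(t)=\cov(\xi_t,\xi)$, Gaussianity gives
\[
\cov(\xi_t^2,\xi^2)=2r(t)^2,\qquad |\cov(X_t,X)|=e^{-r(0)}|e^{r(t)}-1|\le|r(t)| .
\]
By the Cauchy--Schwarz inequality and the mean ergodic theorem for $\xi^2$,
\[
\var\int_BX_t\,dt\le\iint_{W^2}|r(t-t')|\,dt\,dt'\le L\Bigl(\var\int_W\xi_t^2\,dt\Bigr)^{1/2}=o(L^2).
\]
This proves \eqref{eq:avg}.

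Now fix $s$ and $\eps>0$. Let $\eps X$ be the number of local maxima of $z$ in $(0,\eps]$ at which $F(z)<s$, so that $\E X=\rho s$. The integral $\int_BX_t\,dt$ counts such a maximum at $x$ with weight $|B\cap[x-\eps,x)|/\eps\in[0,1]$. This weight equals $1_B(x)$ unless $[x-\eps,x]$ contains an endpoint of $B$. Hence
\[
\E\Bigl|N_0(s)-\int_BX_t\,dt\Bigr|\le2(J+1)\rho\eps .
\]
As $J=O(L)$ and $\eps$ is arbitrary, \eqref{eq:avg} gives $N_0(s)-ns=o_\P(L)$. Finally, $N_0$ is monotone, so for any integer $k\ge1$ the supremum over $s$ exceeds the maximum over $s\in\{0,1/k,\dots,1\}$ by at most $n/k\le\rho L/k$.
\end{proof}

Next we bound the noise. The theorem of Fernique (1970) states that a centered Gaussian element $Z$ of a separable Banach space has $\E e^{\eta\|Z\|^2}<\infty$ for some $\eta>0$. Apply it to $z$ in $C^2[0,1]$ and cover $W$ by unit intervals. The event
\[
G=\bigl\{|z|,\ |\dot z|,\ |\ddot z|<b\ \text{ throughout }W\bigr\}
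\]
then fails with probability $O(Le^{-\eta b^2})$. Take $b$ to be a large constant times $\sqrt{\log L}$. By \eqref{eq:tail} and (C2),
\begin{equation}\label{eq:G}
\P(G)\to1,\qquad F(b)=o(1/L),\qquad b=o(a).
\end{equation}
Since $b=o(a)$, we may let $\delta\to0$ in (U) so slowly that eventually $ca\ge b$. This fixes the cores and edges.

\begin{lemma}[Cores]\label{lem:core}
For large $L$, the following hold on $G$.
\begin{enumerate}
\item[\textup{(1)}] Each core $I_j$ contains at most one candidate, and any such candidate lies in $S_j$.
\item[\textup{(2)}] All but at most $2+3bL/a=o(J)$ of the $J$ cores contain a candidate higher than $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $t\in I_j\cap W$ and $\dot y(t)=0$, then $|\dot\mu(t)|=|\dot z(t)|<b\le ca_j$. By \eqref{eq:core}, $t\in S_j$ and $\ddot y(t)<-ca_j+b\le0$. So every critical point in $I_j\cap W$ is a candidate in $S_j$. There cannot be two, since a local minimum would lie between them.

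(2) If $\mu\le3b$ on $S_{j,\gamma}$, then $a\le a_j=\int_{S_{j,\gamma}}\mu\le3b|S_{j,\gamma}|$. By disjointness, at most $3bL/a$ of the supports contained in $W$ are of this kind. On any other support contained in $W$, the function $y$ exceeds $2b$ somewhere and is below $b$ at both ends. It therefore has an interior critical point higher than $2b$. At a critical point in an edge, convexity gives $\mu\le\delta|\dot\mu|<b$, so $y<2b$. The point found thus lies in the core, and it is a candidate by the proof of (1).
\end{proof}

The last lemma is empty under the hypotheses of SGA.

\begin{lemma}[Edges]\label{lem:edge}
Let $N_e(s)$ be the number of candidates in the edges with $p$-value below $s$. Then $\E N_e(1)=o(L)$. If \textup{(C3)} holds and $s\asymp1/L$, then $\E N_e(s)\to0$.
\end{lemma}

\begin{proof}
Let $H$ be the part of $W$ covered by edges, so $|H|\le\delta J=o(L)$. Write $s=F(u)$, with $u=-\infty$ if $s=1$. On an edge, $\dot\mu$ is monotone and everywhere differentiable, so $\dot y$ is locally absolutely continuous, and $\ddot y^-\le\ddot z^-$. Since $\dot y$ crosses zero downward at each candidate,
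\[
N_e(s)\le\liminf_{\eps\downarrow0}\frac1{2\eps}\int_H\ddot z^-\,1\{|\dot y|<\eps,\ y>u\}\,dt .
\]
By stationarity, $\dot z(t)$ is independent of $(z(t),\ddot z(t))$. Fatou's lemma, bounded convergence and \eqref{eq:rice} give
\[
\E N_e(s)\le\rho\int_He^{-\dot\mu^2/2\lambda_2}\,F(u-\mu)\,dt .
\]
This is at most $\rho|H|$, which proves the first claim.

If $s\asymp1/L$, then eventually $0<u<b$ by \eqref{eq:G}. By \eqref{eq:tail},
\[
F(u-\mu)\le2e^{(2u\mu-u^2)/2\sigma^2}\le(4s/\kappa)\,e^{b\mu/\sigma^2},
\]
where the first inequality is trivial if $\mu>u$. By (C3), $\mu\le Ka^{-\theta}(1+\dot\mu^2)$ on $H$ and $ba^{-\theta}\to0$. So eventually $b\mu/\sigma^2\le1+\dot\mu^2/2\lambda_2$ on $H$, and $\E N_e(s)=O(s|H|)\to0$.
\end{proof}

Let $N=N_0+N_e$ count the candidates outside the cores. On $G$, every false discovery is such a candidate, by Lemma~\ref{lem:core}(1). By Lemmas~\ref{lem:null} and~\ref{lem:edge},
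\[
\Delta=\sup_{0\le s\le1}|N(s)-ns|=o_\P(L).
\]
By Lemma~\ref{lem:core}, $\tilde m=N(1)+J-o(J)$ on $G$. Since $n+J\asymp L$,
\begin{equation}\label{eq:m}
\tilde m/(n+J)\to1\quad\text{in probability}.
\end{equation}
In particular, $F(b)<\alpha/\tilde m$ with probability tending to 1. Every candidate higher than $b$ is then significant for Bonferroni, and hence for BH. By Lemma~\ref{lem:core}, with probability tending to 1,
\begin{equation}\label{eq:detect}
\text{both procedures detect at least $J-2-3bL/a$ peaks.}
\end{equation}

\subsection{Strong control of FWER}\label{sec:pf-fwer}

\begin{proof}[Proof of Theorem~\ref{thm:fwer}]
Fix $\eps>0$ and put $s=(1+\eps)\alpha/(n+J)$. If $G$ holds and $\alpha/\tilde m\le s$, then $V\le N(s)$. By Markov's inequality, \eqref{eq:m} and Lemmas~\ref{lem:null} and~\ref{lem:edge},
\[
\FWER\le\P(G^c)+\P(\alpha/\tilde m>s)+\E N(s)=(1+\eps)\frac{\alpha n}{n+J}+o(1).
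\]
Since $\eps$ is arbitrary, the result follows.
\end{proof}

\subsection{Control of FDR}\label{sec:pf-fdr}

\begin{proof}[Proof of Theorem~\ref{thm:fdr}]
By \eqref{eq:detect}, with probability tending to 1 both $G$ and $R\ge J/2$ hold. The BH cutoff is $\alpha R/\tilde m$, so in that case
\[
\frac VR\le\frac{N(\alpha R/\tilde m)}{R}\le\frac{\alpha n}{\tilde m}+\frac{2\Delta}{J}=\frac{\alpha n}{n+J}+o_\P(1).
\]
Since $V/(R\vee1)\le1$ always, the bound passes to the expectation.
\end{proof}

\subsection{Power}\label{sec:pf-power}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
By \eqref{eq:detect}, the proportion of peaks detected by either procedure tends to 1 in probability. It is bounded, so its expectation tends to 1.
\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: A practical and powerful approach to multiple testing. \emph{J. Roy. Statist. Soc. Ser. B} \textbf{57} 289--300.

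Blanchard, G. and Roquain, E. (2008). Two simple sufficient conditions for FDR control. \emph{Electron. J. Stat.} \textbf{2} 963--992.

Bulinskaya, E. V. (1961). On the mean number of crossings of a level by a stationary Gaussian process. \emph{Theory Probab. Appl.} \textbf{6} 435--438.

Cheng, D., He, Z. and Schwartzman, A. (2020). Multiple testing of local extrema for detection of change points. \emph{Electron. J. Stat.} \textbf{14}. arXiv:1504.06384.

Cheng, D. and Schwartzman, A. (2017). Multiple testing of local maxima for detection of peaks in random fields. \emph{Ann. Statist.} \textbf{45} 529--556. arXiv:1405.1400.

Cram\'er, H. and Leadbetter, M. R. (1967). \emph{Stationary and Related Stochastic Processes}. Wiley, New York.

Davenport, S., Nichols, T. E. and Schwartzman, A. (2022). Confidence regions for the location of peaks of a smooth random field. arXiv:2208.00251.

Eldar, A., Mor Waknin, K., Davenport, S., Bendory, T., Schwartzman, A. and Shkolnisky, Y. (2024). Object detection under the linear subspace model with application to cryo-EM images. arXiv:2405.00364.

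Fernique, X. (1970). Int\'egrabilit\'e des vecteurs gaussiens. \emph{C. R. Acad. Sci. Paris S\'er. A} \textbf{270} 1698--1699.

Genovese, C. and Wasserman, L. (2004). A stochastic process approach to false discovery control. \emph{Ann. Statist.} \textbf{32} 1035--1061.

Green, A. and Taylor, J. (2025). Inference for location and height of peaks of a standardized field after selection. arXiv:2512.04059.

Jones, L. K. (1971). A mean ergodic theorem for weakly mixing operators. \emph{Adv. Math.} \textbf{7} 211--216.

Maruyama, G. (1949). The harmonic analysis of stationary stochastic processes. \emph{Mem. Fac. Sci. Kyushu Univ. Ser. A} \textbf{4} 45--106.

Mor Waknin, K. and Shkolnisky, Y. (2026). Multiple testing for detecting rotated templates in Gaussian noise. arXiv:2611.39638.

Schwartzman, A., Gavrilov, Y. and Adler, R. J. (2011). Multiple testing of local maxima for detection of peaks in 1D. \emph{Ann. Statist.} \textbf{39} 3290--3319. arXiv:1203.3063.

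Storey, J. D., Taylor, J. E. and Siegmund, D. (2004). Strong control, conservative point estimation and simultaneous conservative consistency of false discovery rates: A unified approach. \emph{J. R. Stat. Soc. Ser. B} \textbf{66} 187--205.

\endgroup
\end{document}
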